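# Paying and Persuading: Optimal Contracts and Long-Run Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sender observes a hidden Markov state and motivates a forward-looking Receiver with information and, possibly, money. I characterize all optimal contracts for every finite stage game, transition rule, and discount factor. A loyalty program is always optimal: play is stationary within each tier, Receiver is promoted only when he would otherwise disobey, and money is reserved for the top tier. If money is available at any finite price, Sender's value converges as players become patient, even when actions move the state. Without money, convergence can fail. For an arbitrary exogenous Markov chain, with or without money, I give a formula for the limit and a polynomial rate of convergence.

## 1. Introduction

A platform that knows where demand is can reward a driver in two currencies. It can pay him, or it can keep telling him what it knows. The second currency is hard to spend well. Information about a persistent state cannot be taken back, so a disclosure that rewards past obedience also makes future disobedience more attractive. Even a bare recommendation discloses something, since the driver learns from the pattern of what he is asked to do.

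Luo (2025) formulates this problem for an arbitrary finite Markov chain. He shows that some optimal contract postpones payments until Sender has promised full disclosure. He also solves one family of examples with i.i.d. states, and bounds the patient value from below when the chain is ergodic. He leaves the general form of optimal contracts open, and connects it to what Lehrer and Shaiderman (2025) call the grand question of dynamic information design. What do optimal contracts look like? Does the relationship have a long-run value, and if so, what is it?

I answer these questions with three theorems. The first two allow Receiver's actions to move the state and to generate public news about it.

Theorem 1 characterizes all optimal contracts at every discount factor, with or without money, and constructs one that is a loyalty program. Each tier corresponds to a weight on Receiver's payoff. Within a tier, Sender solves a persuasion problem whose only state variable is Receiver's belief. When that tier is too ungenerous to secure obedience, she promotes him just far enough to leave him indifferent.

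Theorem 2 shows that Sender's value converges as $\delta\to1$ whenever money has a finite price. This is not automatic: finite zero-sum games with hidden states need not have a limit value (Ziliotto, 2016), and I give a persuasion problem without money that has none.

Theorem 3 computes the limit in Luo's model for every Markov chain, including the case without money. It equals
$$\sup_{(q_\lambda)}\ \inf_{\tau}\ \mathbb E\Big[f(\tau,q_\tau)-\int_0^\tau m(q_\lambda)\,d\lambda\Big].$$
Here $(q_\lambda)$ is a martingale of beliefs about the permanent part of the state, indexed by Receiver's weight $\lambda$, and $\tau$ is a stopping time. The function $m$ is Receiver's payoff from going it alone. The function $f$ is the largest weighted surplus Sender can create without leaking permanent information. The main step is to show that recommendations which leak little can be changed, cheaply and in real time, into recommendations which leak nothing.

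Section 2 gives the model. Section 3 characterizes optimal contracts, Section 4 studies the patient limit, and Section 5 solves an example. Section 6 concludes. Appendix A contains the remaining proofs.

### 1.1 Related Literature

The closest paper is Luo (2025). Theorem 1 implies his backloading theorem and extends the tier structure of his example to all primitives, although a tier need not use either of his two experiments.

Other solutions with a forward-looking Receiver cover particular environments. Ball (2023) treats quadratic payoffs and a Gaussian state. Zhao, Mezzetti, Renou, and Tomala (2024) treat a fixed binary state and a Sender who values one action. Koh, Sanguanmoo, and Zhong (2024) combine multipliers with concavification when the state is fixed and Receiver acts once. Bernasconi et al. (2023), Gan et al. (2023), and Li and Lin (2026) give algorithms for finite-horizon problems.

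Concavification is due to Aumann and Maschler (1995) and Kamenica and Gentzkow (2011). Ely (2017) and Renault, Solan, and Vieille (2017) use it recursively for a myopic Receiver. Lehrer and Shaiderman (2025) and Shaiderman (2025) study the long-run value of that model.

I borrow three further ideas. A Pareto weight that rises only when a constraint binds is familiar from Harris and Holmström (1982), Thomas and Worrall (1988), and Marcet and Marimon (2019). Using compactness to bound the time needed to reach a position comes from Renault (2011). Strategies that use the current state while hiding its recurrence class come from Renault (2006).

## 2. Model

### 2.1 The Stage Game

There are finite sets of states $\Theta$, actions $A$, and public signals $Y$. In period $t$, Sender (she) observes $\theta_t$ and sends a message. It includes a recommended action $a_t$ and a payment $x_t\ge0$ for following it. Receiver (he) then acts publicly. If he obeys, he gets $u(a_t,\theta_t)+x_t$ and she gets $v(a_t,\theta_t)-kx_t$, where $|u|,|v|\le1$. The price of money is $k\in(0,\infty]$, and $k=\infty$ means that payments are ruled out. Payoffs are not observed.

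The next state and a public signal are drawn from $P(\theta',y\mid\theta_t,a_t)$. I call the state *exogenous* if $Y$ is a singleton and transitions follow a matrix $M$ that does not depend on the action. This is Luo's model.

### 2.2 Dynamics

Both players discount at $\delta\in(0,1)$, and payoffs are normalized by $1-\delta$. Sender commits to a contract, which specifies messages at every history and has finite expected discounted payments. Let $\mu_t$ and $\nu_t$ be Receiver's beliefs about $\theta_t$ before and after the period-$t$ message. Let $\mathcal F_t$ be his information after it. Payoffs extend linearly to beliefs, and I identify a state with the belief concentrated on it. For a function $g$ of beliefs, write
$$P_ag(\nu)=\mathbb E[g(\mu_{t+1})\mid \nu_t=\nu,\ a_t=a].$$

Let $O(\nu)$ be Receiver's optimal payoff with no further messages or money. It is a supremum of linear functions with coefficients in $[-1,1]$. Let $I(\nu)\ge O(\nu)$ be his optimal payoff with full information and no money; it is linear. Receiver can always secure $O$, and Sender can hold him to it after a deviation. So a contract is *obedient* if his continuation payoff $U_t$, conditional on $\mathcal F_t$, satisfies
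$$U_t\ge O(\nu_t)\quad\text{for all }t.$$
Sender's value over obedient contracts from the prior $\mu$ is $V_\delta(\mu)$, or $V_\delta(\mu;k)$ when the price matters.

Define a top weight $\kappa$ and a set of *admissible* pairs $(\nu,a)$ as follows.

- If $k<\infty$, then $\kappa=k$ and every pair is admissible. Let $a^\circ:\Theta\to A$ be a stationary policy that is optimal for $v+\kappa u$ under full information.
- If $k=\infty$, let $a^\circ$ be optimal for $u$ under full information, with ties broken optimally for $v$. Choose $\kappa>0$ so large that $a^\circ$ is also optimal for $v+\kappa u$; finiteness makes this possible. A pair is admissible if $(1-\delta)u(a,\nu)+\delta P_aI(\nu)\ge O(\nu)$.

In both cases the admissible set is closed, every belief has an admissible action, and obedient contracts use only admissible pairs. Let $F(\mu)$ be the full-information value of $v+\kappa u$.

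An *experiment* at $\mu$ is a distribution $\rho$ over admissible pairs with $\mathbb E_\rho\nu=\mu$. For a function $W$ on $[0,\kappa]\times\Delta(\Theta)$, set
$$H_a(l,\nu)=(1-\delta)\big[v(a,\nu)+l\,u(a,\nu)\big]+\delta P_aW(l,\nu),$$
$$G_a(\lambda,\nu)=\min_{\lambda\le l\le\kappa}\big\{H_a(l,\nu)-(l-\lambda)O(\nu)\big\}.$$
The functional equation is
$$W(\lambda,\mu)=\max_{\rho\text{ at }\mu}\ \mathbb E_\rho\, G_a(\lambda,\nu).\tag{FE}$$

**Proposition 1.** *(FE) has a unique continuous solution $W$. It is convex in $\lambda$, its slopes in $\lambda$ lie in $[O(\mu),I(\mu)]$, and $W(\kappa,\cdot)=F$.*

## 3. Time Structure of Optimal Contracts

A *tier* is a symbol $\lambda^-$ with $0<\lambda\le\kappa$, or $\lambda^+$ with $0\le\lambda\le\kappa$. Tiers are ordered by their weight $\lambda$ and then by their sign. The top tier is $\kappa^+$. Let $z(\lambda^-,\mu)$ and $z(\lambda^+,\mu)$ be the left and right derivatives of $W$ in $\lambda$, and set $z(\kappa^+,\mu)=I(\mu)$. By Proposition 1, $z$ is nondecreasing in the tier. For a tier $\ell$, let
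$$R_a(\ell,\nu)=(1-\delta)u(a,\nu)+\delta P_az(\ell,\nu).$$
This will be Receiver's payoff from taking $a$ without pay and continuing in tier $\ell$.

**Lemma 1.** *For each tier $\ell$ below the top, with weight $\lambda$, and each $\mu$, there is a finitely supported maximizer $\rho(\ell,\mu)$ of (FE) at $(\lambda,\mu)$ such that*
$$z(\ell,\mu)=\mathbb E_{\rho(\ell,\mu)}\max\{O(\nu),R_a(\ell,\nu)\}.\tag{1}$$

**Definition 1.** The *loyalty program* starts in tier $0^+$. In a tier $\ell$ below the top, at prior $\mu$, Sender runs $\rho(\ell,\mu)$. Suppose $(\nu,a)$ is realized.

1. If $O(\nu)\le R_a(\ell,\nu)$, Receiver stays in his tier without pay.
2. If $R_a(\ell,\nu)<O(\nu)\le R_a(\kappa^+,\nu)$, let $l$ be the least weight with $R_a(l^+,\nu)\ge O(\nu)$. Receiver is not paid. He moves to $l^-$ or $l^+$ by a lottery that gives him exactly $O(\nu)$. Its outcome is announced with the next message.
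3. If $R_a(\kappa^+,\nu)<O(\nu)$, he moves to the top tier and is paid enough to give him exactly $O(\nu)$.

In the top tier, Sender reveals $\theta$, recommends $a^\circ(\theta)$, and pays $[I(\theta)-R_{a^\circ(\theta)}(\kappa^+,\theta)]/(1-\delta)\ge0$.

Below the top, $R_a(l^\pm,\nu)$ are the one-sided derivatives of the convex function $H_a(\cdot,\nu)$. Hence in the second case $l$ exists, $l^-\ge\ell$, and $R_a(l^-,\nu)\le O(\nu)$. So the lottery is well defined and never demotes Receiver. If $k=\infty$, the third case does not arise and top-tier payments are zero. If the state is exogenous, payments are at most $2$, so the large cap that Luo places on them is slack.

For any obedient contract, define its *shadow weights* by setting $\lambda_{-1}=0$ and letting $\lambda_t$ be the least minimizer in $G_{a_t}(\lambda_{t-1},\nu_t)$.

**Theorem 1.** *For every $k\in(0,\infty]$, the loyalty program is optimal and $V_\delta(\mu)=W(0,\mu)$. An obedient contract is optimal if and only if, almost surely and at every $t$, its shadow weights satisfy:*

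1. *given the past, the distribution of $(\nu_t,a_t)$ solves (FE) at $(\lambda_{t-1},\mu_t)$;*
2. *$U_t=O(\nu_t)$ whenever $\lambda_t>\lambda_{t-1}$;*
3. *$x_t=0$ whenever $\lambda_t<\kappa$.*

To see what Sender does within a tier, use convexity to write
$$G_a(\lambda,\nu)=H_a(\lambda,\nu)-\int_\lambda^\kappa\big[O(\nu)-R_a(l^+,\nu)\big]^+dl .$$
The integral is the cost of the promotion that $(\nu,a)$ would trigger, and it depends only on higher tiers. Given those tiers, (FE) is the Bellman equation of a persuasion problem with a myopic Receiver. Its stage payoff is weighted surplus net of promotion costs.

With i.i.d. states, each tier solves a static problem. Suppress the constant prior $\mu$, and let $r(a,\nu)=\max_bu(b,\nu)-u(a,\nu)$. Then (FE) reads
$$W(\lambda)=\max_\rho\mathbb E_\rho\Big[(v+\lambda u)(a,\nu)-\int_\lambda^\kappa\Big(r(a,\nu)-\frac{\delta}{1-\delta}\big(W'(l)-O(\mu)\big)\Big)^+dl\Big].$$

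In the loyalty program, any payment is followed by full disclosure forever, which is Luo's backloading theorem. More can be said about the role of money. When the state is exogenous, fix $\bar k>0$ such that in each state some action maximizes both $u$ and $v+\bar ku$. This number does not depend on $\delta$ or $M$.

**Corollary 1.** *In every optimal contract, all actions after a payment are optimal for $v+ku$ under full information. If the state is exogenous, then for all $k\in[\bar k,\infty]$,*
$$0\le V_\delta(\mu;\bar k)-V_\delta(\mu;k)\le2(1-\delta).$$

I now prove Theorem 1.

*Proof.* I show that $W(\lambda,\mu)$ is the maximum of $V+\lambda U$ over obedient contracts, where $V$ and $U$ are the two players' ex ante payoffs.

The first step is an upper bound. A *weight process* is an adapted sequence $\lambda=\lambda_{-1}\le\lambda_0\le\lambda_1\le\dots\le\kappa$. Write $\Delta\lambda_t=\lambda_t-\lambda_{t-1}$, and let $u_t,v_t$ be stage payoffs before payments. Exchanging sums gives
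$$\mathbb E\sum_t\delta^t\Delta\lambda_tU_t=(1-\delta)\,\mathbb E\sum_t\delta^t(\lambda_t-\lambda)(u_t+x_t).$$
Therefore
$$\begin{aligned}V+\lambda U={}&\mathbb E\sum_t\delta^t\big[(1-\delta)(v_t+\lambda_tu_t)-\Delta\lambda_tO(\nu_t)\big]\\&-\mathbb E\sum_t\delta^t\big[\Delta\lambda_t(U_t-O(\nu_t))+(1-\delta)(\kappa-\lambda_t)x_t\big].\end{aligned}\tag{2}$$
Every term of the second sum is nonnegative. If $\lambda_t$ is the least minimizer in $G_{a_t}(\lambda_{t-1},\nu_t)$, the first sum telescopes to
$$W(\lambda,\mu)-\sum_t\delta^t\,\mathbb E\big[W(\lambda_{t-1},\mu_t)-G_{a_t}(\lambda_{t-1},\nu_t)\big].\tag{3}$$
By (FE), each bracket has nonnegative expectation given the past. Thus $V+\lambda U\le W(\lambda,\mu)$. For $\lambda=0$, equality holds exactly under conditions 1–3.

The second step shows that the program attains the bound. I claim that from a tier $\ell$ of weight $\lambda$ it delivers $U=z(\ell,\mu)$ and $V+\lambda U=W(\lambda,\mu)$. These functions and all payments are bounded, so it suffices to check the one-period recursion.

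In the top tier, Receiver gets $I$ by construction. Payments are either zero or cancel in $V+\kappa U$, which therefore equals $F$.

Below the top, Receiver gets $\max\{O(\nu),R_a(\ell,\nu)\}$ after $(\nu,a)$, so (1) is his recursion. Let $l$ be next period's weight. In each case of Definition 1, $l$ satisfies the first-order condition for the convex minimization defining $G_a(\lambda,\nu)$. Payments occur only if $l=k$, so Sender's payoff plus $l$ times Receiver's is $H_a(l,\nu)$. If $l>\lambda$, Receiver gets exactly $O(\nu)$. Hence Sender's payoff plus $\lambda$ times Receiver's is
$$H_a(l,\nu)-(l-\lambda)O(\nu)=G_a(\lambda,\nu).$$
This averages to $W(\lambda,\mu)$, proving the claim. Receiver always gets at least $O(\nu)$, so the program is obedient. ∎

## 4. Valuing Persuasion

### 4.1 The General Patient Case

Write $W_\delta$ for the solution of (FE).

**Theorem 2.** *If $k<\infty$, then for every transition rule $P$, the functions $W_\delta$ converge uniformly as $\delta\to1$. In particular, $\lim_{\delta\to1}V_\delta(\mu)$ exists.*

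The proof lets a patient Sender imitate a far more patient one. Take a stretch of the more patient contract that carries a small discounted weight. The imitator plays its best short window at full length, and needs the rest only to reproduce its effect on beliefs and incentives. By compactness, that effect can be approximated in a number of periods that does not depend on either discount factor. Those periods cost almost nothing. Money bounds the shadow weights, and so limits the cost of the small incentive errors that imitation creates.

The finite price is needed.

**Proposition 2.** *There is a problem with $k=\infty$ in which $\liminf_{\delta\to1}V_\delta(\mu)=0$ and $\limsup_{\delta\to1}V_\delta(\mu)=1$.*

### 4.2 The Exogenous Patient Case

Now let the state be exogenous, with $M$ arbitrary. Choose $D\ge1$ so that the recurrent classes $\Theta_c$ of $M^D$ are aperiodic. Let $\pi_c$ be the invariant distribution of $M^D$ on $\Theta_c$. The *regime* is the index $c$ of the class that eventually contains $(\theta_{jD})_j$. It is the part of the state about which information never goes stale. Let $p$ be its distribution under $\mu$.

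A Receiver with belief $q$ about the regime earns, on his own, the long-run payoff
$$m(q)=\frac1D\sum_{t=0}^{D-1}\max_a u\Big(a,\sum_cq_c\pi_cM^t\Big).$$

Sender would like actions to track the current state. But if their statistics differ across regimes, Receiver learns the regime long before discounting matters. This motivates the next definition, in which $N$ is a multiple of $D$.

**Definition 2.** An $N$-period *disguise* specifies for each regime $c$ a randomized rule for choosing $a_t$ from current and past states and past actions, with $\theta_0\sim\pi_c$. The distribution of $(a_0,\dots,a_{N-1})$ must be the same in every regime. Set
$$f_N(\lambda,q)=\max_{\text{disguises}}\ \sum_cq_c\,\mathbb E_c\Big[\frac1N\sum_{t<N}(v_t+\lambda u_t)\Big],\qquad f=\inf_Nf_N.$$

Each $f_N$ is a finite linear program in the joint distributions of states and actions. The appendix shows that $f_N-f$ is at most a constant times $1/N$.

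**Theorem 3.** *Let the state be exogenous, let $k\in(0,\infty]$, and put $K=\min\{k,\bar k\}$. Define*
$$\Phi(p)=\sup_{(q_\lambda)}\inf_\tau\ \mathbb E\Big[f(\tau,q_\tau)-\int_0^\tau m(q_\lambda)\,d\lambda\Big],\tag{4}$$
*where $(q_\lambda)_{\lambda\in[0,K]}$ ranges over right-continuous martingales of beliefs about the regime with mean $p$, and $\tau$ over stopping times with values in $[0,K]$. There is a constant $C$, independent of $\delta$ and $\mu$, such that*
$$\Phi(p)-C(1-\delta)^{1/2}\le V_\delta(\mu)\le\Phi(p)+C(1-\delta)^{1/3}.$$

In (4), Sender chooses how much Receiver knows about the regime when he reaches each tier. Disclosure eases the burden of disguise, but it raises the outside option that must be matched at every later promotion.

The formula can be evaluated by finitely many concavifications. For an integer $n$ and $h=K/n$, set
$$w_n=\operatorname{cav}f(K,\cdot),\qquad w_j=\operatorname{cav}\min\{f(jh,\cdot),\ w_{j+1}-hm\}\quad(j<n).\tag{5}$$
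The proof shows that $w_0-2h\le\Phi\le w_0$.

If $M$ is ergodic with invariant distribution $\pi$, there is one regime, and (4) becomes
$$\min_{0\le\lambda\le K}\Big\{\mathbb E_\pi\max_a(v+\lambda u)(a,\theta)-\lambda\max_au(a,\pi)\Big\}.$$
The objective is nondecreasing beyond $\bar k$, so this is the dual of the linear program in Luo's Proposition 10. His lower bound is therefore always exact. With several regimes, the constraint to hide one of them can strictly lower Sender's value, as the next example shows.

## 5. A Rideshare Example

A city has two zones, one of which is busy each day. The regime $c\in\{0,1\}$ is the zone that is usually busy: it is busy with probability $\gamma\in(\frac12,1)$, independently across days. The driver picks a zone and earns $1$ if it is busy. He also decides whether to accept an unattractive ride, which costs him $1$ and gives the platform $1$. The platform cares only about these rides. Let $k\ge1$ and take $\bar k=1$.

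Put $X(q)=(2\gamma-1)\min\{q_0,q_1\}$, so that $m=\gamma-X$. States are independent given the regime, so a one-period disguise can be repeated and $f=f_1$. A disguise sends the driver to zone $1$ with the same probability $\alpha$ in both regimes. The least probability of missing the busy zone is then $q_1|\alpha-\gamma|+q_0|\alpha-1+\gamma|$, whose minimum over $\alpha$ is $X(q)$. Hence $f(\lambda,q)=1-\lambda X(q)$ for $\lambda\le1$.

**Proposition 3.** *In this example, $\lim_{\delta\to1}V_\delta=1-\gamma e^{-X(p)/\gamma}$.*

*Proof.* Let $b=e^{-X(p)/\gamma}$ and $X_\lambda=X(q_\lambda)$. The objective in (4) is
$$\mathbb E\Big[1-\gamma\tau-\tau X_\tau+\int_0^\tau X_\lambda\,d\lambda\Big].$$

For the upper bound, average over deterministic times with $\mathbb P(\tau\ge\lambda)=\min\{1,b/\lambda\}$ on $(0,1]$. Then $\gamma\,\mathbb E\tau=\gamma b+bX(p)$, and the average is
$$1-\gamma b-bX(p)+\int_0^b\mathbb EX_\lambda\,d\lambda-b\,\mathbb EX_1.$$
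Since $X$ is concave and nonnegative, this is at most $1-\gamma b$.

For the lower bound, assume $p$ is not uniform. This suffices because (5) makes $\Phi$ a uniform limit of continuous functions. Let the belief in regime $1$ be $\frac12\pm d(\lambda)$, where $d$ is chosen so that $X_\lambda=\min\{X(p),\gamma\log(1/\lambda)\}$. Flipping the sign at rate $d'/(2d)$ makes this a martingale, as in the suspense policies of Ely, Frankel, and Kamenica (2015). The objective is then $\mathbb E[1-\gamma\min\{\tau,b\}]\ge1-\gamma b$. ∎

With $\gamma=\frac34$ and a uniform prior, the discounted share of rides accepted is about $0.463$. It would be $0.25$ if the platform announced the regime, and $0.5$ if daily advice did not leak it.

## 6. Discussion

Loyalty programs are optimal in every finite problem of paying and persuading considered here. Money plays different roles depending on whether actions move the state. If they do not, expensive money is worth at most one period's range of payoffs. If they do, access to money at any price guarantees a long-run value that might otherwise fail to exist.

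Some questions remain. At a fixed discount factor, Theorem 1 determines the experiments through a functional equation, and I do not claim a closed form. Theorem 2 gives neither a formula nor a rate when actions move the state. I also do not know whether the exponent $1/3$ in Theorem 3 is sharp.

## Appendix A: Omitted Proofs

### PROOF OF PROPOSITION 1

The right side of (FE) defines a $\delta$-contraction $\Psi_\delta$. The continuous functions with the stated properties form a closed set, which contains $F-(\kappa-\lambda)I$. It suffices to show that $\Psi_\delta$ preserves this set.

Take $W$ in the set. Then $H_a(\cdot,\nu)$ is convex with slopes at most $(1-\delta)u(a,\nu)+\delta P_aI(\nu)\le I(\nu)$. So $G_a(\cdot,\nu)$ is convex, with one-sided derivatives
$$\partial_\pm G_a(\lambda,\nu)=\max\{O(\nu),\partial_\pm H_a(\lambda,\nu)\}\in[O(\nu),I(\nu)].\tag{6}$$
Since $O$ is convex and $I$ is linear, $\mathbb E_\rho G_a$ is convex in $\lambda$ with slopes in $[O(\mu),I(\mu)]$. The same holds for its maximum over $\rho$. At $\lambda=\kappa$ we have $G_a(\kappa,\nu)\le F(\nu)$, with equality at the admissible pairs $(\theta,a^\circ(\theta))$. Hence $\Psi_\delta W(\kappa,\cdot)=F$.

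Finally, $\Psi_\delta W(\lambda,\cdot)$ is concave, and it is upper semicontinuous because the distributions over admissible pairs form a compact set. A finite concave function on a polytope is lower semicontinuous (Rockafellar, 1970, Theorem 10.2). The slope bound then gives joint continuity. ∎

### PROOF OF LEMMA 1

Fix $\mu$ and let $g(\lambda,\rho)=\mathbb E_\rho G_a(\lambda,\nu)$. Consider $\ell=\lambda^+$; the other case is symmetric. Let $\rho_h$ be a maximizer at $\lambda+h$, and let $\rho$ be a weak limit point as $h\downarrow0$. Then $\rho$ is a maximizer at $\lambda$, so $\partial_+g(\lambda,\rho)\le z(\ell,\mu)$. For $0<h<h_0$, convexity gives
$$z(\ell,\mu)\le\frac{g(\lambda+h,\rho_h)-g(\lambda,\rho_h)}h\le\frac{g(\lambda+h_0,\rho_h)-g(\lambda,\rho_h)}{h_0}.$$
Letting $h\to0$ and then $h_0\to0$ yields $z(\ell,\mu)=\partial_+g(\lambda,\rho)$. By (6), this is (1). By Carathéodory's theorem, a finitely supported distribution has the same mean of $(\nu,G_a,\partial_+G_a)$. ∎

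### PROOF OF COROLLARY 1

After a payment, the shadow weight is $k$ forever. Condition 1 then requires $H_{a_t}(k,\theta_t)$ and $F(\theta_t)$ to have the same expectation. The first never exceeds the second, so they are equal almost surely. This says that $a_t$ is optimal in the full-information problem.

For the second claim, use the loyalty program at price $\bar k$, with $a^\circ$ maximizing both $u$ and $v+\bar ku$. Top-tier payments vanish, so there is at most one payment, made in case 3 of Definition 1. In that period, cancel it and begin top-tier play at once. Receiver gets $I(\nu)\ge O(\nu)$, so earlier constraints still hold. Because the state is exogenous, later actions are unchanged, and Sender loses at most $2(1-\delta)$. The new contract uses no money, and the value is nonincreasing in $k$. ∎

### PROOF OF THEOREM 2

In this proof, $C$ denotes constants that depend only on $k$. Write $O_\delta$ for the outside option. Rosenberg, Solan, and Vieille (2002) prove that in every finite partially observed Markov decision process, the normalized discounted value at each prior converges as $\delta\to1$. The functions $O_\delta$ are uniformly Lipschitz, so they converge uniformly to some $O_1$.

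*Step 1: compactness.* Extend functions of beliefs to $\mathbb R_+^\Theta$ by homogeneity of degree one, and use the $\ell^1$ norm. For $B\ge1+3k$, let $\mathcal K_B$ consist of the functions $Z(\lambda,\mu)$ that are $2$-Lipschitz in $\lambda$ for each belief $\mu$, and whose extension $Z(\lambda,\cdot)$ is $(B-2\lambda)$-Lipschitz. This set is compact.

The operator in (FE) preserves $\mathcal K_B$ for any $\delta\in(0,1]$ and any outside option with a $2$-Lipschitz extension. Indeed, a signal splits the difference of two measures into pieces whose norms sum to at most the original norm. So $H_a(l,\cdot)$ is $(B-2l)$-Lipschitz, using $1+l\le B-2l$. It follows that $G_a(\lambda,\cdot)$ is $(B-2\lambda)$-Lipschitz. So is its sum over the messages of any fixed signal structure, and so is the supremum over structures. Moreover, at almost every $\lambda$, the derivative of $G_a$ equals either the outside option or the derivative of $H_a$, so it lies in $[-2,2]$.

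In particular $W_\delta\in\mathcal K_{1+3k}$. Let $W^*$ be the uniform limit of $W_{\delta'}$ along some sequence $\delta'\to1$. Fix $\eta\in(0,1/6)$ and put
$$Z(\lambda,\mu)=W^*(\lambda,\mu)+6\eta\lambda .$$
Since $W^*$ is $1$-Lipschitz in $\lambda$, we have $Z\in\mathcal K:=\mathcal K_{1+4k}$.

*Step 2: periods without payoffs.* Let $T$ be the operator in (FE) with $\delta=1$ and outside option $O_1+\eta$. Define
$$S_JZ'=\max_{0\le i\le J}T^iZ',\qquad SZ'=\sup_JS_JZ'.$$
These operators preserve $\mathcal K$, are monotone, and commute with adding constants. The maps $(Z',\lambda,\mu)\mapsto S_JZ'(\lambda,\mu)$ are thus uniformly Lipschitz on a compact set, and they increase in $J$. They therefore converge uniformly. Choose $J$, which depends on $\eta$ but on no discount factor, such that $S\le S_J+\eta^2$ on $\mathcal K$.

*Step 3: imitation.* Fix $\delta$ so close to one that $\|O_\delta-O_1\|_\infty\le\eta$ and some integer $L$ satisfies $\beta:=\delta^L\in[1-\eta,1-\eta/2]$. I claim that
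$$Z\le S\,\Psi_\delta^L\,SZ+C\eta^2.\tag{7}$$

Fix $(\lambda,\mu)$. Run the loyalty program for discount factor $\delta'$ from tier $\lambda^+$, and let $g_t=\mathbb E[v_t+\lambda u_t]$. Let $n$ be the largest multiple of $L$ with $(\delta')^n\ge\beta$. Below, $o(1)$ refers to $\delta'\to1$ along the chosen sequence; in particular $(\delta')^n=\beta+o(1)$.

Divide the first $n$ periods into windows of length $L$. Let the window with the largest average of $g_t$ start at $i$. Then
$$\sum_{s<L}(1-\delta)\delta^sg_{i+s}\ge\sum_{t<n}(1-\delta')(\delta')^tg_t-C\eta^2-o(1),\tag{8}$$
because each sum is within $C\eta^2+o(1)$ of $1-\beta$ times the unweighted average of its $g$'s.

Now evaluate $\widetilde Z=T^i\Psi_\delta^LT^{n-i-L}Z$ at $(\lambda,\mu)$. At each of the $n$ stages, use the program's conditional distribution of $(\nu_t,a_t)$, which is feasible, and let $\lambda_t$ attain that stage's minimum. This defines a weight process. Put
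$$\Lambda=\mathbb E[\lambda_{n-1}-\lambda],\qquad \Gamma=\mathbb E\Big[\beta W^*(\lambda_{n-1},\mu_n)-\sum_{t<n}\Delta\lambda_tO_1(\nu_t)\Big].$$
All cumulative discount factors lie in $[1-\eta,1]$, all outside options are within $\eta$ of $O_1$, and stage payoffs have total weight at most $\eta$. Hence
$$\widetilde Z(\lambda,\mu)\ge\sum_{s<L}(1-\delta)\delta^sg_{i+s}+\Gamma+6\eta\beta(\lambda+\Lambda)-3\eta\Lambda.\tag{9}$$

Next apply (2) at discount factor $\delta'$ with the same weights, continued from period $n$ by the minimizers in (FE). By (3), the periods from $n$ onward contribute at most $(\delta')^n\,\mathbb EW_{\delta'}(\lambda_{n-1},\mu_n)$. The program attains $W_{\delta'}(\lambda,\mu)$, so
$$W^*(\lambda,\mu)\le\sum_{t<n}(1-\delta')(\delta')^tg_t+\Gamma+2\eta\Lambda+o(1).\tag{10}$$
Since $6\beta\ge5$ and $\Lambda\ge0$, combining (8)–(10) gives $\widetilde Z(\lambda,\mu)\ge Z(\lambda,\mu)-C\eta^2-o(1)$. As $\widetilde Z\le S\Psi_\delta^LSZ$, this proves (7).

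*Step 4: comparison.* Because $O_1+\eta\ge O_\delta$, we have $TW_\delta\le W_\delta+C(1-\delta)$. So $S_JW_\delta\le W_\delta+CJ(1-\delta)$. Let $d=\max(Z-W_\delta)$. Replacing $S$ by $S_J$ in (7) and using $\Psi_\delta W_\delta=W_\delta$ gives
$$d\le\beta d+CJ(1-\delta)+C\eta^2.$$
Since $1-\beta\ge\eta/2$ and $W^*\le Z$, it follows that
$$\limsup_{\delta\to1}\ \max(W^*-W_\delta)\le C\eta.$$
As $\eta$ was arbitrary, $W^*$ lies below every accumulation point of $(W_\delta)$. But $W^*$ was itself an arbitrary accumulation point. There is therefore only one, and compactness gives uniform convergence. ∎

### PROOF OF PROPOSITION 2

There are two actions and no public signals, and the initial state is known. Receiver first chooses whether to join or decline. If he joins, Sender gets $1$ forever, while he gets $2/17$ now, $-2/17$ next period, and $0$ thereafter. If he declines, Sender gets $0$ forever, he gets $0$ now, and the state becomes good or bad with equal probability.

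In those two states, his actions are to wait or to stop. Waiting pays $0$. It preserves the good state with probability $1/2$ and the bad state with probability $1/4$; otherwise the state moves to an absorbing state with payoff $0$. Stopping pays $1$ once in the good state and then $0$. It pays $-1$ forever in the bad state.

Let $\varepsilon=1-\delta$. Joining gives Receiver $2\varepsilon^2/17$ whatever he is told later. Declining, with no messages, gives him
$$\sup_{n\ge0}\ \tfrac12\delta^{n+1}\big(\varepsilon2^{-n}-4^{-n}\big)=\sup_{n\ge0}\ \tfrac12\delta^{n+1}\varepsilon^2s_n(1-s_n),\qquad s_n=2^{-n}/\varepsilon .$$
Sender's value is $1$ if joining is weakly better, and $0$ otherwise.

If $\varepsilon=3\cdot2^{-j}$, no $s_n$ lies in $(1/3,2/3)$, so declining gives at most $\varepsilon^2/9$. If $\varepsilon=2^{-j}$, taking $n=j+1$ gives $(1-o(1))\varepsilon^2/8$. The result follows from $1/9<2/17<1/8$. ∎

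### PROOF OF THEOREM 3

By Corollary 1, I may assume $k=\kappa=K$. Write $\varepsilon=1-\delta$. Constants $C$ depend only on $M$ and $K$. I begin with two lemmas.

**Lemma 2.** *Suppose $\theta_0\in\Theta_c$, and fix any prior that gives regime $c$ positive probability. Sender can generate in real time a path $(\theta_t')$, distributed as the chain from that prior conditioned on regime $c$. It is independent of $\theta_0$ and of anything earlier, and $\mathbb E\,\#\{t:\theta'_t\ne\theta_t\}\le C$.*

*Proof.* Use the classical coupling. Run the conditioned chain independently of $\theta$ until the two meet, and let it follow $\theta$ afterwards. Once they meet the regime is certain, so the conditioned transitions are those of $M$. Thus $\theta'$ has the required transitions given the joint past. It enters $\Theta_c$ at a multiple of $D$ in bounded expected time. Since $M^D$ is irreducible and aperiodic on $\Theta_c$, the two paths then meet in bounded expected time. ∎

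The first and last parts of a disguise, cut at a multiple of $D$, are disguises. For the last part, Sender simulates the earlier history given the current state. So $Nf_N$ is subadditive and $f_N\to f$. Conversely, she can repeat an $N$-period disguise, feeding it a fresh path from Lemma 2 in each block. Actions in different blocks are then independent, so the result is again a disguise. Hence
$$f\le f_N\le f+C/N.\tag{11}$$

**Lemma 3 (Disguise Lemma).** *Consider any $N$-period policy with finitely many messages, starting from any prior. Let $q(s)$ be the belief about the regime after $s$ messages, and let $q=q(0)$. For $\lambda\in[0,K]$,*
$$\mathbb E\Big[\frac1N\sum_{t<N}(v_t+\lambda u_t)\Big]\le f(\lambda,q)+\frac CN+C\big(\mathbb E\|q(N)-q\|_2^2\big)^{1/2}.$$

*Proof.* Let $Q$ be the distribution of the message sequence, and $Q_c$ its distribution given regime $c$. I build a disguise whose messages have distribution $Q$ in every regime. If $q_c=0$, Sender simply draws them from $Q$.

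Otherwise, she generates $\theta'$ as in Lemma 2 and simulates the policy on it, which produces messages with distribution $Q_c$. For a message history $e$ of length $s$ with prefixes $e^r$, define
$$\sigma(e)=\min_{0\le r\le s}\frac{Q(e^r)}{Q_c(e^r)}=\frac{q_c}{\max_{r\le s}q_c(r)}.$$
When the simulation extends $e$ to $e'$, she sends the new message with probability $\sigma(e')/\sigma(e)$. With the remaining probability she abandons the simulation for good. The probability of sending $e$ without having abandoned it is then $\alpha(e)=Q_c(e)\sigma(e)\le Q(e)$, with $\alpha(e)=0$ if $Q_c(e)=0$.

From the moment of abandonment, she extends $e$ to $e'$ with probability proportional to $Q(e')-\alpha(e')$. Suppose inductively that $e$ is sent with probability $Q(e)$. The mass to be assigned in this way is
$$Q(e)-\sum_{e'}\alpha(e')=\sum_{e'}\big(Q(e')-\alpha(e')\big).$$
So each $e'$ is sent with probability $Q(e')$. The procedure uses no future states, so it defines a disguise.

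Its payoff differs from the simulated payoff only after abandonment or when $\theta_t\ne\theta_t'$. Let $q_c^*=\max_{s\le N}q_c(s)$. The probability of abandonment in regime $c$, multiplied by $q_c$, is
$$\mathbb E\Big[q_c(N)\Big(1-\frac{q_c}{q_c^*}\Big)\Big]\le\mathbb E[q_c^*-q_c]\le2\big(\mathbb E(q_c(N)-q_c)^2\big)^{1/2},$$
by Doob's inequality. Sum over $c$ and apply Lemma 2 and (11). ∎

One more estimate is needed. Suppose that at some point in period $t$, Receiver has belief $\nu$ about the state and $q$ about the regime. Then $\nu M^s-\sum_cq_c\pi_cM^{t+s}$ vanishes geometrically in $s$, uniformly in $\nu$ and $t$. The second term is periodic in $s$, so
$$|O(\nu)-m(q)|\le C\varepsilon.\tag{12}$$

Now fix $n$ and let $w_j$ be as in (5). No constant below depends on $n$. By construction $f(K,\cdot)\le w_n$, and
$$f(jh,q)>w_j(q)\quad\Longrightarrow\quad w_{j+1}(q)-hm(q)\le w_j(q).\tag{13}$$

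*Step 1: $w_0-2h\le\Phi\le w_0$.* Given a martingale in (4), stop at the first grid point with $f(jh,q_{jh})\le w_j(q_{jh})$. Until then, $w_j(q_{jh})-\int_0^{jh}m(q_\lambda)\,d\lambda$ is a supermartingale, by (13), concavity of $w_{j+1}$, and convexity of $m$. Thus $\Phi\le w_0$.

Conversely, let the martingale and its filtration be constant between grid points, and at $jh$ use a splitting that attains $w_j$. By backward induction, the infimum over stopping times on the grid is $w_0(p)$. Rounding any stopping time down to the grid gives a stopping time and changes the objective by at most $2h$.

*Step 2: $V_\delta\le w_0(p)+C\varepsilon^{1/3}$.* Divide the optimal loyalty program into blocks of length $N$, and let $\beta=\delta^N$. Let $p^b$ be the belief about the regime just before block $b$. Set $j_{-1}=0$, and let $j_b$ be the least $j\ge j_{b-1}$ with $f(jh,p^b)\le w_j(p^b)$.

Use the weight $j_bh$ throughout block $b$ in (2). It is known before the block begins, so convexity of $O$ lets me evaluate the outside option at that point and apply (12). Ignoring discounting within blocks costs at most $CN\varepsilon$. Apply Lemma 3 to each block, conditional on its past. Since $\sum_b\mathbb E\|p^{b+1}-p^b\|_2^2\le1$, Cauchy–Schwarz gives
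$$(1-\beta)\sum_b\beta^b\big(\mathbb E\|p^{b+1}-p^b\|_2^2\big)^{1/2}\le\sqrt{N\varepsilon}.$$
Therefore
$$V_\delta\le\mathbb E\sum_b\beta^b\big[(1-\beta)f(j_bh,p^b)-(j_b-j_{b-1})h\,m(p^b)\big]+C\Big(\frac1N+N\varepsilon+\sqrt{N\varepsilon}\Big).$$

Let $Z_b=w_{j_b}(p^b)$ and $Z_{-1}=w_0(p)$. Then $f(j_bh,p^b)\le Z_b$. Repeated use of (13) gives
$$Z_b-(j_b-j_{b-1})h\,m(p^b)\le w_{j_{b-1}}(p^b),$$
and by concavity the right side has expectation at most $\mathbb EZ_{b-1}$. So the $b$th bracket has expectation at most $\mathbb E[Z_{b-1}-\beta Z_b]$, and the sum telescopes to at most $w_0(p)$. Take $N$ of order $\varepsilon^{-1/3}$.

*Step 3: an auxiliary problem.* Suppose the state is the regime itself, a period is a block of length $N$, and the discount factor is $\beta=\delta^N$. At the start of each block, Sender signals about the regime and names a disguise and a payment. Payoffs are the disguise's expected average payoffs in the true regime, adjusted for the payment.

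Call a policy at belief $q$ *acceptable* if two conditions hold. Receiver's ex ante payoff $U$ lies in $[m(q),1]$. And after the signals of any block, at belief $q'$, his continuation payoff is at least $m(q')-2(1-\beta)$. I claim that for every $j$ and $q$, some acceptable policy satisfies
$$V+jhU\ge w_j(q)-h(1-U).\tag{14}$$

For $j=n$, reveal $c$ and repeat a disguise attaining $f_N(K,c)$. Pay Receiver any shortfall from $m(c)$. This is acceptable, and $V+KU=\sum_cq_cf_N(K,c)$. That linear function dominates $f(K,\cdot)$, and hence $w_n$.

For $j<n$, first split $q$ so as to attain $w_j(q)$. It suffices to find, at each resulting belief $q'$, an acceptable policy with
$$V+jhU\ge\min\{f(jh,q'),\ w_{j+1}(q')-hm(q')\}-h(1-U).$$
Let the disguise $\xi$ attain $f_N(jh,q')$. If it gives Receiver at least $m(q')$, repeat it forever.

Otherwise, let $(V',U')$ be the payoffs of the policy for $j+1$ at $q'$. At the start of each block, switch to that policy with a fixed probability; until the switch, play $\xi$. Payoffs are a convex combination of those of $\xi$ and $(V',U')$, and the weight on $\xi$ can be any number in $[0,1)$. Choose it so that $U=m(q')$. While Receiver waits, his continuation payoff is at least $m(q')-2(1-\beta)$, so the policy is acceptable. By (14), $V'+jhU'\ge w_{j+1}(q')-h$. Hence
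$$V+jhU\ge\min\{f(jh,q'),\ w_{j+1}(q')-h\},$$
which gives the required bound because $U=m(q')\le1$.

This proves the claim. At $j=0$, it yields an acceptable policy with $V\ge w_0(p)-2h$.

*Step 4: $V_\delta\ge w_0(p)-2h-C\varepsilon^{1/2}$.* In the original problem, Sender recommends a fixed action for the first $N$ periods. She then draws $\tilde c$ from the distribution of the regime given $\theta_N$, so that $\tilde c\sim p$. Let $E$ be the event that $\theta_N$ is transient. Then $\mathbb P(E)\le C/N$, and outside $E$ we have $\tilde c=c$ and $\theta_N\in\Theta_c$.

From then on she follows the policy of Step 3 with regime $\tilde c$. In each block she applies the prescribed disguise to a fresh path started from $\pi_{\tilde c}$. Outside $E$, she couples this path to the true state by Lemma 2. On $E$, she draws it independently. Given the public history, the actions within a block have the same distribution for every $\tilde c$. So Receiver's beliefs about $\tilde c$ are exactly those of the auxiliary problem.

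Let
$$\zeta_t=N\varepsilon+\frac1N+\mathbb P(E\mid\mathcal F_t).$$
At every date, each player's continuation payoff is within $C\zeta_t$ of its auxiliary counterpart. The first term covers the current block and discounting within blocks, and the second covers the coupling. During the first $N$ periods, the counterpart is the auxiliary ex ante payoff. By (12), $O(\nu_t)$ is also within $C\zeta_t$ of $m$ at the auxiliary belief. Acceptability therefore gives $U_t\ge O(\nu_t)-C\zeta_t$.

Pay an additional $C\zeta_t$ in every period. Because $\zeta_t$ is a martingale, this raises $U_t$ by exactly $C\zeta_t$ and restores obedience. It costs Sender at most a constant times $N\varepsilon+1/N$. Take $N$ of order $\varepsilon^{-1/2}$.

Letting $n\to\infty$ in Steps 1, 2, and 4 completes the proof. ∎
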